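\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\oB}{\overline B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On sharp thresholds for isotropic bootstrap percolation in higher dimensions}
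\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infection time of the origin for bootstrap percolation in $\Z^d$, $d\ge3$, beyond nearest-neighbor rules. For convex neighborhoods with the symmetries of the cube, the dynamics preserves a reflection property attached to a finite root system. We deduce that a finite seed on a face of high symmetry either stops growing or fills a whole layer. We then prove that this dichotomy in the hardest directions, known as voracity, implies a sharp metastability threshold for every isotropic update family. Together the two results give a sharp threshold for each such neighborhood, in an explicit non-empty range of critical rules.
\end{abstract}
\maketitle

\section{Introduction}

Bootstrap percolation was introduced in \cite{CLR} to describe dilute magnets, and it is a basic model of nucleation and crystal growth. Given a finite neighborhood $\cN\subset\Z^d$ and an integer $\theta\ge1$, the set of infected sites evolves by
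\begin{equation}\label{model}\tag{M}
A_{t+1}=A_t\cup\{x\in\Z^d: |A_t\cap(x+\cN)|\ge\theta\}.
\end{equation}
More generally \cite{BSU}, an \emph{update family} $\cU$ is a finite collection of finite non-empty subsets of $\Z^d\setminus\{0\}$, called rules, and $x$ is added to $A_t$ when $x+U\subset A_t$ for some $U\in\cU$. We write $[A_0]:=\bigcup_tA_t$ for the \emph{closure} of $A_0$. Let $A$ contain each site independently with probability $p$, and let $\tau$ be the first time at which the origin is infected when $A_0=A$.

\medskip

We aim to determine $\log\tau$ to leading order as $p\to0$ when $d\ge3$. For the two-neighbor model in the plane, Aizenman and Lebowitz \cite{AL} found the order of $\log\tau$, and Holroyd \cite{Hol03} proved that $p\log\tau$ converges. Duminil-Copin and Hartarsky \cite{DH}, superseding a draft by Duminil-Copin and Holroyd, obtained such a \emph{sharp threshold} for all planar families that are symmetric, isotropic and voracious. They also verified voracity for planar convex symmetric neighborhoods.

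The extension of this theorem to higher dimensions was posed as an open problem by Balogh, Bollob\'as, Duminil-Copin and Morris \cite[Section~10]{BBDM}. For $d\ge3$ sharp thresholds are known for the nearest-neighbor and modified models \cite{Hol06,BBM,BBDM}, and other rules supported on the coordinate axes are studied in \cite{vEF,Bla}. For general families, the universality theorem of Balister, Bollob\'as, Morris and Smith \cite{BBMS} identifies the critical scale only up to an unspecified exponent. Some assumption is needed to do better, since that exponent is uncomputable in general \cite{BBMSu}.

\medskip

We need some terminology. For a unit vector $u$ let
\[
H_u(t):=\{x\in\Z^d:x\cdot u<t\},\qquad \Lambda_u(t):=\{x\in\Z^d:x\cdot u=t\},
\]
and omit $t$ when $t=0$. The non-empty sets $\Lambda_u(t)$ are the \emph{layers}. The direction $u$ is \emph{stable} if no rule is contained in $H_u$. Suppose that the set $\cS$ of stable directions is finite and non-empty, and define the \emph{difficulties}
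\[
\gamma(u):=\min\{|Z|:\Lambda_u\subset[H_u\cup Z]\},\qquad \gamma:=\max_{u\in\cS}\gamma(u).
\]
They are finite by Lemma~\ref{lem:face}. The directions in $\cH:=\{u\in\cS:\gamma(u)=\gamma\}$ are called \emph{hard}, and the family is \emph{isotropic} if $\cH$ meets every open hemisphere. A stable direction $u$ is \emph{voracious} if every $Z$ with $|Z|\le\gamma(u)$ satisfies
\begin{equation}\label{eq:vor}
[H_u\cup Z]\setminus H_u\ \hbox{ is finite}\qquad\hbox{or}\qquad\Lambda_u\subset[H_u\cup Z].
\end{equation}
We say that the family has a \emph{sharp threshold} if there is $\lambda\in(0,\infty)$ such that
\begin{equation}\label{eq:sharp}
p^{\gamma/(d-1)}\log\tau\longrightarrow\lambda\quad\hbox{ in probability as }p\to0 .
\end{equation}

\medskip

The first obstacle for $d\ge3$ is \eqref{eq:vor}. A layer now has dimension at least two, so a seed might spread forever along a thin tentacle, or along a ridge several layers high, without covering it. Gravner and Griffeath \cite{GG} suggested that voracity should be automatic for nice neighborhoods. Besides \cite{DH}, the main published result of this kind is Bohman's theorem \cite{Boh}: for square neighborhoods in $\Z^2$, a finite set that grows forever fills the plane. Its proof is a long combinatorial argument.

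We overcome this obstacle with an idea of Kim, Kwon and Po\v{z}\'ar \cite{KKP} from crystalline curvature flow. They observed that Alexandrov reflection still applies to an anisotropic flow along the roots of its finite reflection group, and that for an irreducible root system these few directions already bound the in-radius of a set below in terms of its out-radius. Here the relevant root system is
\[
\cP:=\{\pm e_i\}\cup\{\pm e_i\pm e_j:i\ne j\}.
\]
We call $\cN\ne\{0\}$ \emph{cubic} if it is the set of lattice points of a compact convex set invariant under the reflections in the hyperplanes $\alpha^\perp$, $\alpha\in\cP$. Examples are the $\ell^q$ balls of any radius at least one, including the \emph{boxes} $\{-n,\dots,n\}^d$. Let $\cD$ consist of the directions of the vectors $\pm e_i$ and $(\pm1,\dots,\pm1)$, together with those of $\pm e_i\pm e_j$ if $\cN$ is a box. Set
\[
\theta_1:=|\cN\cap H_{e_1}|,\qquad\theta_2:=\min_{u\notin\cD}|\cN\cap H_u| .
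\]
The model \eqref{model} has a stable direction if and only if $\theta>\theta_1$ (Lemma~\ref{lem:sec}).

\begin{THM}\label{THM:1}
Let $d\ge3$ and let $\cN$ be cubic. Then $\theta_1<\theta_2$, and \eqref{model} has a sharp threshold for all $\theta_1<\theta\le\theta_2$. More generally, it has a sharp threshold whenever $\cS$ is finite and non-empty and $\cH\subset\cD$.
\end{THM}

This follows from the next two theorems; see Section~\ref{sec:end}. The first is the outcome of the reflection argument.

\begin{THM}\label{THM:2}
Consider \eqref{model} with a cubic $\cN$ and any $\theta\ge1$. Let $Z\subset\Z^d$ be finite.
\begin{itemize}
\item[(a)] In every dimension, $[Z]$ is finite or equal to $\Z^d$.
\item[(b)] If $d\ge3$ and $u\in\cD$ is stable, then \eqref{eq:vor} holds, whatever the size of $Z$.
\end{itemize}
\end{THM}

The second is the higher-dimensional form of \cite[Theorem~1.1]{DH}. It requires neither convexity nor symmetry.

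\begin{THM}\label{THM:3}
Let $d\ge3$. Every isotropic update family whose hard directions are voracious has a sharp threshold. The constant is $\lambda=\cI/d$, where $\cI$ is defined by the variational problem \eqref{eq:I}.
\end{THM}

\begin{remark}$\,$
\begin{itemize}
\item[1.] We do not know whether $\cH\subset\cD$ for every cubic $\cN$ with $\cS$ finite. Thus for $\theta>\theta_2$ this condition has to be checked. Families with infinitely many stable directions are not treated here.
\item[2.] Theorem~\ref{THM:2}(a) fails for reducible root systems. If $\cN$ consists of the lattice points in the convex hull of $\pm2e_1$ and $\{0\}\times[-1,1]^2$, and $\theta=2$, then $[\{0,e_1\}]$ is a line. The same happens for the non-convex neighborhood $\{ke_i:|k|\le2,\ 1\le i\le d\}$.
\end{itemize}
\end{remark}

Two examples show the size of the range in Theorem~\ref{THM:1}.

\begin{ex}
The model \eqref{model} is critical in the sense of \cite{BBMS} when $\theta_1<\theta<|\cN|/2$. By Lemma~\ref{lem:sec}, the interval $(\theta_1,\theta_2]$ contains at least $2/9$ of these values for every box. For Euclidean balls the proportion tends to $1-1/\sqrt2$ as the radius grows.
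\end{ex}

\begin{ex}
Let $\cN=\{-1,0,1\}^3$. Up to symmetry, the planes spanned by vectors of $\cN$ have normals $(1,0,0)$, $(1,1,0)$, $(1,1,1)$ and $(2,1,1)$, with $|\cN\cap H_u|=9,9,10,11$. So $\cS$ is finite and non-empty exactly for $\theta\in\{10,11,12\}$, and $\theta_2=11$. For $\theta=12$ the direction of $(2,1,1)$ has difficulty one, since $(0,1,-1)$ and $(1,-1,-1)$ generate its layer, whereas $\gamma(e_1)\ge3$. Hence Theorem~\ref{THM:1} covers all three values.
\end{ex}

\textbf{Outline of the paper.}
Section~\ref{sec:ref} contains the reflection argument and the proof of Theorem~\ref{THM:2}. Besides \cite{KKP}, we mention that reflections along $\cP$ were applied to sandpiles by Aleksanyan and Shahgholian \cite{AS}.

Sections~\ref{sec:drop}--\ref{sec:up} concern Theorem~\ref{THM:3}, and the overall strategy is Holroyd's \cite{Hol03}. Section~\ref{sec:drop} develops the geometry of droplets. The spanning and covering arguments there are adapted from Bollob\'as, Duminil-Copin, Morris and Smith \cite{BDMS}, and a rounding by a zonotope takes over the role of the quasi-stable directions of \cite{BSU,BDMS}. Section~\ref{sec:var} defines $\cI$, using cost functions that correspond to the traversability functions of \cite{DH}. Section~\ref{sec:low} bounds $\tau$ from below; as in \cite{BBMS}, an induction replaces the sum over Holroyd's hierarchies. Section~\ref{sec:up} gives the matching upper bound.

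\section{The reflection property on the lattice}\label{sec:ref}

In this section we consider \eqref{model} with a cubic $\cN$. Fix $\rho\ge0$. We say that $\Om\subset\Z^d$ has the \emph{reflection property} for $\alpha\in\cP$ if, for all integers $k\ge0$,
\begin{equation}\label{eq:rp}
x\in\Om\ \hbox{ and }\ (x-\tfrac k2\alpha)\cdot\alpha>\rho\quad\Longrightarrow\quad x-k\alpha\in\Om .
\end{equation}

\subsection{Preservation under the dynamics}

\begin{prop}\label{prop:ref}
If $\Om$ satisfies \eqref{eq:rp} for some $\alpha\in\cP$, then so does $[\Om]$.
\end{prop}

\begin{proof}
Let $f(y):=|\Om\cap(y+\cN)|$. One step of \eqref{model} produces $\Om\cup\{f\ge\theta\}$, and \eqref{eq:rp} is preserved by unions. So it suffices to show that $f(x-k\alpha)\ge f(x)$ whenever $k\ge1$ and $s:=(x-\frac k2\alpha)\cdot\alpha>\rho$.

The reflection in the hyperplane $\{z\cdot\alpha=s\}$ is
\[
\Psi z=z-\big(k+2|\alpha|^{-2}(z-x)\cdot\alpha\big)\alpha .
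\]
The coefficient of $\alpha$ is an integer for $z\in\Z^d$, and $\Psi x=x-k\alpha$. By the symmetry of $\cN$ we have $f(\Psi x)=\sum_z\chi_\Om(\Psi z)\chi_\cN(z-x)$. Pairing $z$ with $\Psi z$ gives
\[
f(\Psi x)-f(x)=\sum_{z\cdot\alpha>s}\big(\chi_\Om(\Psi z)-\chi_\Om(z)\big)\big(\chi_\cN(z-x)-\chi_\cN(\Psi z-x)\big).
\]
The first factor is non-negative by \eqref{eq:rp}. As $x$ and $z$ are on the same side of the hyperplane, $z-x$ lies on the segment joining $\Psi z-x$ to its mirror image in $\alpha^\perp$. By convexity the second factor is non-negative too.
\end{proof}

\subsection{From far points to near points}
The next lemma is a lattice counterpart of the in-radius estimate in \cite[Section~2.2]{KKP}. For $I\subset\{1,\dots,d\}$ let $\cP_I$ be the set of roots supported on $I$, let $\cP^0_I:=\{e_i-e_j:i\ne j\in I\}$, and put $|x|_I:=\max_{i\in I}|x_i|$.

\begin{lem}\label{lem:far}
For every $R>0$ there is $R'=R'(R,\rho,d)$ with the following property. Let $\cP'$ be $\cP_I$ or $\cP_I^0$, and let $\Om$ satisfy \eqref{eq:rp} for all $\alpha\in\cP'$. If $x\in\Om$, $|x|_I\ge R'$, $|y|_I\le R$, and $y-x$ is an integer combination of $\cP'$, then $y\in\Om$.
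\end{lem}

\begin{proof}
We move $x$ to $y$ by steps allowed in \eqref{eq:rp}.

For $\cP_I$ we may assume that $1\in I$ and $x_1=|x|_I$. Steps along $\pm e_i$ bring the other coordinates in $I$ into $[-\rho-1,\rho+1]$. Then at most $d(R+\rho+1)$ steps along the roots $e_1\pm e_i$, with $k=1$, make them equal to those of $y$. Each lowers $x_1$ by one, so all are allowed if $R'$ is large. A last step along $e_1$ with $k=x_1-y_1$ ends at $y$.

For $\cP_I^0$ we have $|\sum_Ix_i|=|\sum_Iy_i|\le dR$. So the largest coordinate in $I$, say $x_1$, is large. If $i,j\in I\setminus\{1\}$ and $x_i-x_j>\rho+1$, we may subtract $e_i-e_j$, which decreases $|x|^2$. Hence we may assume that these coordinates differ by at most $\rho+1$. For large $R'$ they then satisfy $y_i-x_i>2R+\rho$. Now subtract $(y_i-x_i)(e_1-e_i)$ for each $i\in I\setminus\{1\}$ in turn. This step is allowed if the current first coordinate exceeds $y_i+\rho$. That coordinate is at least $y_1+(y_i-x_i)>R+\rho$, so we reach $y$.
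\end{proof}

\textbf{Proof of Theorem~\ref{THM:2}.}

\medskip

Choose $\rho\ge0$ with $z\cdot\alpha\le\rho$ for all $z\in Z$ and $\alpha\in\cP$. Then $Z$ satisfies \eqref{eq:rp} for every root. Proposition~\ref{prop:ref} and Lemma~\ref{lem:far} with $\cP'=\cP$ give (a).

For (b), by symmetry $u$ is the direction of $w=e_1$, $w=(1,\dots,1)$ or, for a box, $w=e_1+e_2$. The half-space $H_u$ satisfies \eqref{eq:rp} for all roots with $\alpha\cdot w\ge0$, and hence so does $\Om:=[H_u\cup Z]$. The roots orthogonal to $w$ will act within layers, and the others will move points down to $\Lambda_u$.

Suppose that $\Om\setminus H_u$ is infinite. Since $u$ is stable, $x\cdot w$ is bounded above on $\Om$. Let $j\ge0$ be the largest integer such that $Y:=\{x\in\Om:x\cdot w=j\}$ is infinite. By \eqref{eq:rp},
\begin{equation}\label{eq:down}
x-j\alpha\in\Om\cap\Lambda_u\quad\hbox{ if }x\in Y,\ \alpha\in\cP,\ \alpha\cdot w=1\hbox{ and }x\cdot\alpha>\rho+j .
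\end{equation}

If $w=e_1$, Lemma~\ref{lem:far} for $\cP_{\{2,\dots,d\}}$ shows that a layer containing infinitely many points of $\Om$ is contained in $\Om$. So $Y$ is a full layer. Then \eqref{eq:down} with $\alpha=e_1+e_2$ shows that $\Om\cap\Lambda_u$ is infinite, and thus $\Lambda_u\subset\Om$. If $w=(1,\dots,1)$, the same argument applies with $\cP^0_{\{1,\dots,d\}}$ and $\alpha=e_1$.

\medskip

Finally let $\cN=\{-n,\dots,n\}^d$ and $w=e_1+e_2$. Identify each layer with $\Z\times\Z^{d-2}$ through $(s,y)=(x_1,(x_3,\dots,x_d))$. Call $\Z\times\{y\}$ a line and $\{s\}\times\Z^{d-2}$ a sheet. By Lemma~\ref{lem:far} for $\cP^0_{\{1,2\}}$ and $\cP_{\{3,\dots,d\}}$, a line or sheet with infinitely many points of $\Om$ is contained in $\Om$.

Let $Y'$ be the union of the lines and sheets contained in $Y$. We claim that $Y\setminus Y'$ is finite. Otherwise it contains points with $|s|$ and $|y|$ both arbitrarily large, since it meets each line and sheet in a finite set. Two applications of Lemma~\ref{lem:far} then show that $Y$ is the full layer, so that $Y=Y'$, a contradiction. Moreover, \eqref{eq:down} with $\alpha=e_1$ for lines and $\alpha=e_2+e_3$ for sheets shows that $\Om$ contains the copy of $Y'$ in $\Lambda_u$.

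Let $\langle\cdot\rangle$ be the closure in $\Z^{d-1}$ for the box $\{-n,\dots,n\}^{d-1}$ with threshold $\theta':=\theta-|\cN\cap H_u|\ge1$. Choose $R$ so that every point of $Y$ with $\|(s,y)\|_\infty>R$ lies in $Y'\setminus Z$ and has no neighbor in $\Om$ in a higher layer. When such a point is infected, at least $\theta'$ of its neighbors in $Y$ are already infected. By induction on the infection time, all these points lie in $\langle Z'\rangle$, where
\[
Z':=\{(s,y)\in Y:R<\|(s,y)\|_\infty\le R+n\}\subset Y' .
\]
Thus $\langle Z'\rangle=\Z^{d-1}$ by (a). Since $\Om$ contains $H_u$ and the copy of $Z'$ in $\Lambda_u$, it contains $\Lambda_u$. \hfill$\Box$

\section{Droplets and helping sets}\label{sec:drop}

From now on $\cU$ is an update family with $\cS$ finite and non-empty, and $c,C$ are positive constants depending only on $\cU$. When we speak of the closure of a subset of $\R^d$, or say that it is infected, we refer to its lattice sites. A set is \emph{closed} if it equals its closure; for example, half-spaces with stable outer normals are closed. We write $\pi_u$ for the orthogonal projection onto $u^\perp$, and $\vol$ for $(d-1)$-dimensional measure. For compact $X$ we set $h_X(u):=\max_{x\in X}x\cdot u$ and denote the set of maximizers by $F_u(X)$.

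Let $\Xi:=\bigcup_{U\in\cU}U$ and $r:=\max_{v\in\Xi}|v|$. As each rule has diameter at most $2r$, we have the following for sets $Y_i$ at mutual distances greater than $2r$:
\begin{equation}\label{eq:sep}
\hbox{if $X$ and all $X\cup Y_i$ are closed, then $X\cup\textstyle\bigcup_iY_i$ is closed.}
\end{equation}
For $u\in\cS$ the set $\Xi\cap u^\perp$ spans $u^\perp$. Indeed, otherwise $u$ could be perturbed without changing the sign of any $v\cdot u$, $v\in\Xi$, and $\cS$ would be infinite. Hence the layers are $\Lambda_u(t)$ with $t\in\ell_u\Z$, for some $\ell_u\in(0,1]$, and $\Lambda_u$ is a lattice of covolume $1/\ell_u$ in $u^\perp$.

\subsection{Filling a face}
Define the zonotopes
\[
Q:=\sum_{v\in\Xi}[-v,v],\qquad Q_u:=\sum_{v\in\Xi\cap u^\perp}[-v,v].
\]
A \emph{growing family} is an increasing, Hausdorff continuous family $(X_t)_{0\le t\le1}$ of non-empty compact convex sets.

\begin{lem}\label{lem:slide}
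Let $(X_t)$ be a growing family, $\e>0$ and $R_t:=X_t+Q+\oB_\e$.
\begin{itemize}
\item[(a)] If $x\in F_w(R_t)$, $v\in\Xi$ and $v\cdot w<0$, then $x+v$ is in the interior of $R_t$.
\item[(b)] Suppose that $\Om$ contains all sites of $R_0$ but not all sites of $R_1$. Then for some $t$ and some unit vector $w$, it contains all interior sites of $R_t$ and misses a site of $F_w(R_t)$.
\end{itemize}
The same holds inside a hyperplane orthogonal to $u$, with $Q_u$, $\Xi\cap u^\perp$ and $\oB_\e\cap u^\perp$ in place of $Q$, $\Xi$ and $\oB_\e$.
\end{lem}

\begin{proof}
In (a), $x=y+q+\e w$ with $y\in X_t$ and $q\in F_w(Q)$. The summand $[-v,v]$ contributes $-v$ to $q$, so $q+(1-s)v\in Q$ for $s\in[0,1]$. For small $s>0$ the distance from $x+v$ to $y+q+(1-s)v$ is $|\e w+sv|<\e$.

For (b), take the least $t$ such that $R_t$ has a site outside $\Om$. Then $t>0$. By convexity and continuity, each interior point of $R_t$ belongs to $R_{t'}$ for some $t'<t$. So the interior sites are in $\Om$, and the missing site lies on a supporting hyperplane.
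\end{proof}

\begin{lem}\label{lem:face}
Let $u\in\cS$, let $X$ be a compact convex subset of the hyperplane of a layer $\Lambda_u(j)$, and let $x_0\in X$ and $F:=X+Q_u$. Suppose that a closed set $\Om$ contains the sites of $\Lambda_u(j)$ within distance $1$ of $x_0+Q_u$, and contains $x+v$ for all sites $x\in F$ and all $v\in\Xi\cap H_u$. Then $\Om$ contains all sites of $F$. In particular $\gamma(u)<\infty$.
\end{lem}

\begin{proof}
Take $\e\le1$ so small that $F+(\oB_\e\cap u^\perp)$ has the same sites as $F$. If the conclusion fails, apply Lemma~\ref{lem:slide} in the hyperplane to $X_t=x_0+t(X-x_0)$. We obtain a site $x\in F\setminus\Om$ and a unit vector $w\perp u$ such that $x+v\in\Om$ for all $v\in\Xi\cap u^\perp$ with $v\cdot w<0$.

For small $s>0$ the direction of $u+sw$ is not stable. Hence there is a rule $U$ each of whose elements $v$ satisfies $v\cdot u<0$, or $v\cdot u=0$ and $v\cdot w<0$. Then $x+U\subset\Om$, a contradiction. For the last claim take $j=0$, $x_0=0$, $\Om=[H_u\cup(Q_u+\oB_1)]$ and $X$ arbitrarily large.
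\end{proof}

\subsection{Droplets}
Until the end of Section~\ref{sec:up} we assume the hypotheses of Theorem~\ref{THM:3}, and we set
\[
L:=p^{-\gamma/(d-1)} .
\]
We also view $h_X$ as a vector in $\R^\cH$, and write $h_z$ for $h_{\{z\}}$. The set $\cC$ of all $h_X$ with $X$ compact and non-empty is a convex cone. It is closed under the coordinatewise maximum $\vee$ and contains $\one=(1,\dots,1)$. Put
\[
P(a):=\{x\in\R^d:x\cdot u\le a_u\hbox{ for all }u\in\cH\}.
\]
This is a closed set, it is bounded by isotropy, and $h_{P(a)}=a$ for $a\in\cC$. A \emph{droplet} is a set $D(K):=P(h_K)$ with $K\subset\Z^d$ finite and non-empty.

By isotropy $-\sum_\cH u$ is a non-negative combination of $\cH$. So there are $\mu_u\ge1$ with $\sum_\cH\mu_uu=0$. We measure size by
\[
\Phi(a):=\sum_{u\in\cH}\mu_ua_u,\qquad\Phi(X):=\Phi(h_X).
\]
This is translation invariant. It is comparable to the diameter, because $0\in X$ implies $X\subset\Phi(X)P(\one)$. In particular, a given site lies in at most $(k+2)^C$ droplets with $\Phi\le k$. If $z\in X_1$ is within distance $s$ of $X_2$, then $h_z\le h_{X_1}$ and $h_z\le h_{X_2}+s\one$. Therefore
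\begin{equation}\label{eq:merge}
h_{X_1\cup X_2}\le h_{X_1}+h_{X_2}+h_{-z}+s\one,\qquad\Phi(X_1\cup X_2)\le\Phi(X_1)+\Phi(X_2)+Cs .
\end{equation}

\begin{DEF}
Let $u\in\cS$ and $t\in\ell_u\Z$. A set $Z$ is \emph{helping} for $(u,t)$ if $|Z|=\gamma(u)$ and $\Lambda_u(t)\subset[H_u(t)\cup Z]$. For $u\notin\cH$ we fix one such set and reserve the name for its translates.
\end{DEF}

\begin{lem}\label{lem:help}
There are finitely many helping sets for $(u,t)$ up to translation by $\Lambda_u$. Moreover there is $r_1>0$ such that, if $u\in\cH$, $|Z|\le\gamma$ and $Z$ is not helping for $(u,t)$, then
\[
[H_u(t)\cup Z]\setminus H_u(t)\subset Z+\oB_{r_1}.
\]
\end{lem}

\begin{proof}
We may assume that $u\in\cH$, $t=0$ and $Z\cap H_u=\emptyset$. We use induction on $|Z|\le\gamma$; let $r'$ be a radius that works for smaller sets. If $Z$ splits into two non-empty parts at distance greater than $2r'+2r$, then by \eqref{eq:sep} the radius $r'$ works for $Z$, and $Z$ is not helping. Otherwise $D(Z)$ has bounded diameter. If it is farther than $2r$ from $H_u$, then $H_u\cup D(Z)$ is closed, so $Z$ is not helping and a bounded radius works. Up to translation by $\Lambda_u$, only finitely many sets remain. By voracity, each of them is helping or infects finitely many sites.
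\end{proof}

\subsection{Spanned droplets}
Let $\kappa:=2r_1+2r$. An \emph{$s$-path} is a sequence of sites with steps of length at most $s$, and $s$-connected sets are defined accordingly. A finite non-empty set $K$ is \emph{linked} if $[K]$ is $\kappa$-connected. A droplet $D$ is \emph{spanned} if $D=D(K)$ for some linked $K\subset A$. Part (c) below is the usual Aizenman--Lebowitz lemma.

\begin{lem}\label{lem:link}$\,$
\begin{itemize}
\item[(a)] Every finite set has a partition into linked sets whose closures are at mutual distances greater than $\kappa$. Its closure is the union of these closures.
\item[(b)] A linked set with at least two points is a disjoint union of two linked sets whose droplets are within distance $\kappa$ of each other.
\item[(c)] If $K$ is linked, then $\Phi(K)\le C|K|$. If $C\le k\le\Phi(K)$, then $K$ has a linked subset $K'$ with $k\le\Phi(K')\le3k$.
\end{itemize}
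\end{lem}

\begin{proof}
Start from the singletons, and merge two classes whenever their closures are within distance $\kappa$. The classes stay linked, since the closure of a $\kappa$-connected set is $\kappa$-connected. With \eqref{eq:sep} this gives (a). For a linked set the process ends with a single class, and the last merger gives (b). Part (c) follows from (b) and \eqref{eq:merge}, taking for $K'$ a minimal linked subset with $\Phi(K')\ge k$.
\end{proof}

\begin{prop}\label{prop:seed}
There is $k_0\ge1$ such that for every $M>0$ there is $\eta_0(M)>0$ with
\[
\PP(D\hbox{ is spanned})\le L^{-d}e^{-M\Phi(D)}\qquad\hbox{ whenever }k_0\le\Phi(D)\le\eta_0(M)L .
\]
\end{prop}

\begin{proof}
Let $D=D(K)$ with $K$ linked, and put $k:=\Phi(D)$. A \emph{crumb} is a $2\kappa$-connected component of $K$ with fewer than $\gamma$ points. Let $K^*$ be the set of points of $K$ outside the crumbs. We first show that $k\le C(|K^*|+1)$.

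For a crumb $Z$ let $Z^+:=Z+\oB_{r_1}$. These sets have diameter at most $2\gamma\kappa$ and mutual distances greater than $\kappa$. Lemma~\ref{lem:help}, applied to the half-spaces defining a droplet $T$, gives $[T\cup Z]\subset T\cup Z^+$. In particular $[Z]\subset Z^+$.

Begin with the droplets $\{x\}$, $x\in K^*$. As long as two droplets are within distance $(2\gamma+2)\kappa$, replace them by the smallest droplet containing both. By \eqref{eq:merge} the final droplets $T_i$ satisfy $\Phi(T_i)\le C|K^*|$, and each $Z^+$ is within distance $\kappa$ of at most one of them. Let $\mathbf T$ be their union. By \eqref{eq:sep}, $\mathbf T$ is closed and $[\mathbf T\cup Z]\subset\mathbf T\cup Z^+$ for each crumb. Using \eqref{eq:sep} again, $[K]\subset\mathbf T\cup\bigcup_ZZ^+$. A $\kappa$-connected subset of the right-hand side has diameter at most $C(|K^*|+1)$, as claimed.

Each point of $K^*$ lies in a $2\kappa$-connected subset of $K$ with $\gamma$ points. So, if $k_0$ is large, $K$ contains $n:=\lceil ck\rceil\ge2d$ disjoint sets of this kind. There are at most $Ck^d$ possible such sets in $D$. For small $k/L$ the probability is therefore at most
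\[
\frac{(Ck^dp^\gamma)^n}{n!}\le\Big(\frac{Ck}L\Big)^n\le L^{-d}(Ck)^d(C\eta_0)^{ck/2}.
\]
It remains to choose $\eta_0$ small.
\end{proof}

\section{The variational problem}\label{sec:var}

Here we define the constant $\cI$ as the least cost of growing a droplet from a point to infinity. We will use Harris' inequality, which states that increasing events are positively correlated under a product measure \cite[Chapter~6]{AlSp}.

\subsection{The cost of moving a face}
Fix $u\in\cH$ and $s>0$. Consider the orbits of the $\gamma$-element subsets of $\Z^d$ under translation by $\Lambda_u$, and declare them open independently with probability $1-e^{-\ell_us}$. Let $q_{u,m}(s)$ be the probability that, for each $t\in\{\ell_u,\dots,m\ell_u\}$, some open orbit consists of helping sets for $(u,t)$. By Harris' inequality $q_{u,m}$ is supermultiplicative in $m$. So we may define
\begin{equation}\label{eq:g}
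g_u(s):=\lim_{m\to\infty}\frac{-\log q_{u,m}(s)}{m\ell_u}=\inf_{m\ge1}\frac{-\log q_{u,m}(s)}{m\ell_u}.
\end{equation}
This function is non-increasing, and
\begin{equation}\label{eq:gb}
0<g_u(s)\le-\ell_u^{-1}\log(1-e^{-\ell_us}).
\end{equation}
The upper bound is the case $m=1$. Positivity follows from Lemma~\ref{lem:help}, by which $q_{u,1}(s)<1$ and layers at distance greater than $C$ use different orbits. The next lemma is proved in Appendix~\ref{app:poi}.

\begin{lem}\label{lem:poi}
Fix $u\in\cH$, $m$ and $R$. Let $G\subset u^\perp$ be convex with diameter at most $R$. The probability that each of $m$ given consecutive layers has a helping set $Z\subset A$ with $\pi_uZ\subset LG$ is $q_{u,m}(\vol G)+o(1)$ as $p\to0$, uniformly in $G$ and in the layers.
\end{lem}

\subsection{The cost of a path}
For $a\in\R^\cH$ and $u\in\cH$, the projected face of $P(a)$ is
\[
G_u(a):=\{y\in u^\perp:y\cdot v\le a_v-a_u\,u\cdot v\ \hbox{ for all }v\in\cH\setminus\{u\}\}.
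\]
For $a\in\cC$ it equals $\pi_uF_u(P(a))$, so it is non-empty. Define $\sigma>0$ by $3\sigma:=\min\{1-u\cdot v:u\ne v\in\cS\}$. The following inclusions are read off from the defining inequalities:
\begin{align}
G_u(a)+G_u(b)&\subset G_u(a+b),\label{eq:Gsum}\\
G_u(a)&\subset G_u(a\vee b)&&\hbox{ if }a_u\ge b_u,\label{eq:Gmax}\\
G_u(a)+(\oB_{\sigma\delta}\cap u^\perp)&\subset G_u(b+\delta\one)&&\hbox{ if }\|a-b\|_\infty\le\sigma\delta .\label{eq:Gfat}
\end{align}

A \emph{path} is a continuous, piecewise linear, coordinatewise non-decreasing map $a(\cdot):[0,1]\to\cC$. For $\delta>0$ its cost is
\[
J_\delta(a(\cdot)):=\sum_{u\in\cH}\int_0^1g_u\big(\vol G_u(a(t)+\delta\one)\big)\,a_u'(t)\,dt .
\]
For $a\in\cC$ let $V_\delta(a)$ be the infimum of the costs of paths that start at some $h_z$, $z\in\R^d$, and end at a vector $\ge a$. Then $V_\delta$ is non-decreasing, and invariant under the translations $a\mapsto a+h_z$. By \eqref{eq:Gfat} it is non-increasing in $\delta$. We set
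\begin{equation}\label{eq:I}
\cI_\delta:=\sup_{B>0}V_\delta(B\one),\qquad\cI:=\sup_{\delta>0}\cI_\delta .
\end{equation}

\begin{prop}\label{prop:var}$\,$
\begin{itemize}
\item[(a)] $V_\delta(a+b)\le V_\delta(a)+V_\delta(b)$ for $a,b\in\cC$.
\item[(b)] $V_\delta(a(1))\le V_\delta(a(0))+J_\delta(a(\cdot))$ for every path.
\item[(c)] $0<\cI_\delta\le\cI<\infty$.
\item[(d)] $V_\delta(a)\to\cI_\delta$ as $\Phi(a)\to\infty$ in $\cC$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Given admissible paths $a(\cdot)$ and $b(\cdot)$, follow $a(t)+b(0)$ and then $a(1)+b(t)$. By \eqref{eq:Gsum} the cost is at most the sum of the two costs.

(b) A path that ends at $b\ge a(0)$ can be continued by $a(t)\vee b$. Coordinate $u$ moves only while $a_u(t)\ge b_u$, so by \eqref{eq:Gmax} the continuation costs at most $J_\delta(a(\cdot))$.

(c) By \eqref{eq:Gfat}, the segment from $0$ to $B\one$ costs at most $\sum_u\int_0^\infty g_u(cs^{d-1})\,ds$, which is finite by \eqref{eq:gb}. On a path admissible for $V_\delta(\one)$, the size $\Phi$ must increase from $0$ to $\Phi(\one)$. Meanwhile the faces are bounded, so the cost is bounded away from zero.

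(d) Clearly $V_\delta\le\cI_\delta$. Fix $B,R>0$. For each $u\in\cH$ choose a minimizer of $x\cdot u$ on $P(a)$, and let $z$ be the average of these points. The width of $P(a)$ in direction $u$ is then at most $|\cH|(a_u-z\cdot u)$. So if $\Phi(a)$ is large, the set
\[
I:=\{u\in\cH:a_u-z\cdot u\le R+B\}
\]
does not span $\R^d$. Take a unit vector $e\perp I$, and let $b(s)\in\cC$ be the support vector of $z+[-Re,Re]+\oB_s$. The path $a\vee b(s)$, $0\le s\le B$, starts at $a$ and ends above $h_z+B\one$. Only coordinates in $I$ move. By \eqref{eq:Gmax} and \eqref{eq:Gfat}, a moving face contains the $\sigma\delta$-neighborhood in $u^\perp$ of a segment of length $2R$. Hence (b) gives
\[
V_\delta(B\one)\le V_\delta(a)+B\sum_{u\in\cH}g_u(cR\delta^{d-2}).
\]
We let $\Phi(a)$, $R$ and $B$ tend to infinity in this order and use \eqref{eq:gb}.
\end{proof}

\section{The lower bound}\label{sec:low}

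Fix $\delta,\e\in(0,1/4)$ and $B>1$. In this section constants $C'$ may depend on these parameters, and $p$ is small. The main estimate is the following.

\begin{thm}\label{thm:span}
Every droplet $D=P(a)$, $a\in\cC$, with $\Phi(a)\le3BL$ satisfies
\[
\PP(D\hbox{ is spanned})\le L^{C'}\exp\big(-(1-3\e)LV_\delta(a/L)\big).
\]
\end{thm}

By \eqref{eq:gb} and \eqref{eq:Gfat} there are $g^\pm\in(0,\infty)$ such that
\[
g^-\le g_u\big(\vol G_u(b+\tfrac\delta2\one)\big)\le g^+\quad\hbox{ for all $u\in\cH$ and $b\in\cC$ with }\Phi(b)\le3B .
\]
Translating so that $0\in P(b)$ and using the path $tb$, we see that for such $b$
\begin{equation}\label{eq:lin}
V_\delta(b)\le g^+\Phi(b).
\end{equation}

\subsection{Crossing between nearby droplets}
For droplets $D'=P(a')\subset D=P(a)$ with $a',a\in\cC$, and for $u\in\cH$, define the slabs
\[
S_u:=\{x\in D\cap\Z^d:x\cdot u>a_u'\},\qquad S_u^\circ:=S_u\setminus\textstyle\bigcup_{v\ne u}S_v .
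\]
Let $\Delta(D',D)$ be the event that, for every $u\in\cH$, the closure of $\{x\cdot u\le a'_u\}\cup(A\cap S_u)$ contains a $\kappa$-path from $\{x\cdot u\le a'_u\}$ to $\{x\cdot u\ge a_u\}$. It depends only on the sites of $D\setminus D'$.

Call a droplet $E$ \emph{bad} if $E=D(K)$ for some $u\in\cH$ and some linked $K\subset A\cap S_u$ such that either $|K|>\gamma$, or $|K|=\gamma$ and $K\not\subset S_u^\circ$. This event depends only on the sites of $E$. We first show that, away from the bad droplets, a crossing needs a helping set for every layer.

\begin{lem}\label{lem:need}
There is $r_3=r_3(\cU)$ with the following property. Suppose that $\Delta(D',D)$ occurs, $u\in\cH$, $t\in\ell_u\Z\cap(a'_u,a_u-r_3)$, and no bad droplet is within distance $r_3$ of the hyperplane $\{x\cdot u=t\}$. Then $A\cap S_u^\circ$ contains a helping set for $(u,t)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:link}(c), droplets of linked sets with at most $\gamma$ points have diameter at most some $r_2$. Take $r_3\ge2r_2+4\kappa$ so large that every helping set lies within distance $r_3$ of the hyperplane of its layer. Partition $A\cap S_u$ into classes $K_i$ by Lemma~\ref{lem:link}(a). A class that is helping for $(u,t)$ lies in $S_u^\circ$, since its droplet is not bad. So suppose that no class is helping.

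Let $H:=H_u(t)$ and $Y_i:=[H\cup K_i]\setminus H$. If $K_i\subset H$, then $Y_i=\emptyset$. If $[K_i]\subset\{x\cdot u>t+2r\}$, then $Y_i=[K_i]$. In the remaining case $D(K_i)$ is within distance $2r$ of the hyperplane. Then $|K_i|\le\gamma$, and Lemma~\ref{lem:help} gives
\[
Y_i\subset K_i+\oB_{r_1}\subset\{x\cdot u\le t+r_2+\kappa\}.
\]
So the $Y_i$ are at mutual distances greater than $\kappa-2r_1=2r$, and $H\cup\bigcup_iY_i$ is closed. It therefore contains the $\kappa$-path given by $\Delta(D',D)$.

This path crosses the strip $\{t+r_2+\kappa<x\cdot u\le t+r_3\}$. Inside the strip it can only use the closures of classes with at most $\gamma$ points. These have diameter at most $r_2$ and mutual distances greater than $\kappa$, while the strip has width at least $r_2+3\kappa$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:cross}
Let $\eta>0$ be sufficiently small in terms of $\delta,\e,B$, and then $p$ sufficiently small. If $\Phi(a)\le3BL$ and $\Phi(a)-\Phi(a')\le\eta L$, then
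\[
\PP(\Delta(D',D))\le L^{C'}\exp\Big(-(1-3\e)L\big(V_\delta(a/L)-V_\delta(a'/L)\big)\Big).
\]
\end{prop}

\begin{proof}
Constants in this proof do not depend on $\eta$. Put
\[
n_u:=a_u-a_u',\quad n:=\sum_un_u,\quad G_u^*:=G_u(a/L+\tfrac\delta2\one),\quad \bar g_u:=g_u(\vol G^*_u),\quad\Sigma:=\sum_un_u\bar g_u .
\]
Then $n\le\eta L$ and $g^-n\le\Sigma\le g^+\eta L$. Let $\eta\le\sigma\delta/2$. By \eqref{eq:Gfat}, $G^*_u\subset G_u(b+\delta\one)$ for all $b$ on the segment from $a'/L$ to $a/L$. Proposition~\ref{prop:var}(b) gives $L(V_\delta(a/L)-V_\delta(a'/L))\le\Sigma$, so it suffices to prove the bound $L^{C'}e^{-(1-3\e)\Sigma}$.

We also have $\pi_uS_u\subset LG_u^*$. Indeed, for $x\in S_u$ we have $\pi_ux\in G_u(\tilde a)$, where $\tilde a$ is $a$ with $a_u$ replaced by $x\cdot u$, and \eqref{eq:Gfat} applies.

\medskip

For $m=m(\e)$ large, we can select among the levels in $(a'_u,a_u-r_3)$ at least $(1-\e)n_u/(m\ell_u)-C$ \emph{blocks} of $m$ consecutive layers, with gaps greater than $2r_3$ between them. A block is \emph{served} if $A\cap S_u^\circ$ contains a helping set for each of its layers. These events, over all blocks of all directions, depend on disjoint sets of sites. By Lemma~\ref{lem:poi} and \eqref{eq:g}, a block of direction $u$ is served with probability at most
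\[
\beta_u:=\exp\big(-(1-\e)m\ell_u\bar g_u\big).
\]
The product of these bounds over all blocks is at most $C'e^{-(1-2\e)\Sigma}$.

Say that a droplet $E$ \emph{spoils} the blocks whose hyperplanes come within distance $C_1(\Phi(E)+1)$ of it, where $C_1=C_1(\cU)$ is large. It spoils at most $C(\Phi(E)+1)$ blocks. So the product of $\beta_u^{-1}$ over these blocks is at most $e^{M(\Phi(E)+1)}$, for some $M=M(\delta,\e,B)\ge g^+$. We require $3\eta\le\eta_0(M+1)$.

If some bad droplet has $\Phi>3\eta L$, then $D$ contains a spanned droplet with $\eta L\le\Phi\le3\eta L$, by Lemma~\ref{lem:link}(c). By Proposition~\ref{prop:seed} this has probability at most $L^{C'}e^{-g^+\eta L}\le L^{C'}e^{-\Sigma}$.

Otherwise, select a family $\cE$ of disjoint bad droplets greedily, in order of decreasing $\Phi$. Every bad droplet meets a member of $\cE$ that is at least as large. So if $\Delta(D',D)$ occurs, every block not spoiled by $\cE$ is served, by Lemma~\ref{lem:need}. For a fixed $\cE$, the events that its members are bad and that the unspoiled blocks are served depend on disjoint sets of sites. Summing over $\cE$, this case has probability at most
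\[
C'e^{-(1-2\e)\Sigma}\,e^{\Gamma},\qquad\Gamma:=\sum_{E:\ \Phi(E)\le3\eta L}\PP(E\hbox{ is bad})\,e^{M(\Phi(E)+1)} .
\]

\medskip

It remains to check that $\Gamma\le\e g^-n$. The slabs contain at most $C'L^{d-1}n$ sites. Since slabs of opposite directions are disjoint, at most $C'L^{d-2}n^2$ sites lie in two slabs. We split $\Gamma$ according to the set $K$ that makes $E$ bad.
\begin{itemize}
\item Sets with $|K|=\gamma$ have bounded diameter and contain a site of two slabs. They contribute at most $C'L^{d-2}n^2p^\gamma\le C'\eta n$.
\item Sets with $|K|>\gamma$ and $\Phi(K)\le k_0$ contribute at most $C'L^{d-1}np^{\gamma+1}=C'pn$.
\item By Proposition~\ref{prop:seed}, the others contribute at most $C'L^{d-1}n\,L^{-d}\sum_{k\ge1}k^Ce^{-k}\le C'n/L$.
\end{itemize}
The total is at most $\e g^-n$ when $\eta$ and $p$ are small.
\end{proof}

\textbf{Proof of Theorem~\ref{thm:span}.}

\medskip

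Fix $\eta$ as in Proposition~\ref{prop:cross}, with $\eta\le\eta_0(g^+)$. We prove the bound for $\Phi(a)\le j\eta L$, with an exponent $C_j$ in place of $C'$, by induction on $j\le\lceil3B/\eta\rceil$. For $j=1$ it follows from Proposition~\ref{prop:seed} and \eqref{eq:lin}.

Let $\eta L<\Phi(a)\le(j+1)\eta L$, and let $D=D(K)$ with $K\subset A$ linked. Take a minimal linked $K'\subset K$ with $\Phi(K')>\Phi(a)-\eta L$. It has at least two points, so Lemma~\ref{lem:link}(b) splits it into $K_1$ and $K_2$. By minimality $\Phi(K_i)\le j\eta L$. Put $D_i:=D(K_i)$, $a^i:=h_{K_i}$, $a':=a^1\vee a^2$ and $D':=P(a')=D(K')$. By \eqref{eq:merge}, \eqref{eq:lin} and Proposition~\ref{prop:var}(a),
\begin{equation}\label{eq:sub}
LV_\delta(a'/L)\le LV_\delta(a^1/L)+LV_\delta(a^2/L)+C' .
\end{equation}
The event $\Delta(D',D)$ occurs, because $[K]$ is $\kappa$-connected, meets $D'$, and reaches every level $a_u$. It is independent of the sites in $D'$. Also $D_1$ and $D_2$ are spanned by disjoint subsets of $A$. By the van den Berg--Kesten inequality \cite{BK}, the probability that two increasing events have disjoint witnesses is at most the product of their probabilities. Thus
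\[
\PP(D\hbox{ is spanned})\le\sum_{D_1,D_2}\PP(D_1\hbox{ is spanned})\,\PP(D_2\hbox{ is spanned})\,\PP(\Delta(D',D)),
\]
where the sum has at most $L^{C'}$ terms. The induction hypothesis, Proposition~\ref{prop:cross} and \eqref{eq:sub} give the claim with $C_{j+1}=2C_j+C'$. \hfill$\Box$

\subsection{The infection time}

\begin{prop}\label{prop:low}
For $T:=\exp((1-4\e)\cI_\delta L/d)$ we have $\PP(\tau\le T)\to0$ as $p\to0$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:var}(d), choose $B$ such that $V_\delta\ge(1-\e)\cI_\delta$ on $\{\Phi\ge B\}$. Let $3\eta\le\min\{\eta_0(1),1\}$. If $\tau\le T$, then $0\in[A\cap\oB_{rT}]$. By Lemma~\ref{lem:link}(a), $0\in D(K)$ for some linked $K\subset A\cap\oB_{rT}$.

The case $\Phi(K)\le k_0$ has probability $O(p)$. The case $k_0<\Phi(K)\le\eta L$ has probability $O(L^{-d})$, by Proposition~\ref{prop:seed}. If $\eta L<\Phi(K)\le BL$, Lemma~\ref{lem:link}(c) gives a spanned droplet with $\eta L\le\Phi\le3\eta L$ within distance $C'L$ of the origin, which has probability at most $L^{C'}e^{-\eta L}$. If $\Phi(K)>BL$, then a spanned droplet with $BL\le\Phi\le3BL$ meets $\oB_{rT}$. By Theorem~\ref{thm:span} this has probability at most
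\[
T^dL^{C'}\exp\big(-(1-3\e)(1-\e)\cI_\delta L\big)=L^{C'}\exp(-3\e^2\cI_\delta L).\qedhere
\]
\end{proof}

\section{The upper bound}\label{sec:up}

In this section we grow an infected set along an almost optimal path.

\begin{thm}\label{thm:nuc}
For every $\e>0$ and all small $p$, the closure of $A\cap\oB_{CL^4}$ contains $\oB_{L^4/2}$ with probability at least $e^{-(\cI+\e)L}$.
\end{thm}

The faces in all stable directions now have to move. We therefore use the polytope
\[
W:=\{x:x\cdot u\le1\hbox{ for all }u\in\cS\},\qquad\oB_1\subset W\subset P(\one).
\]
By the choice of $\sigma$, it contains the half-ball $\{x:|x-u|\le3\sigma,\ x\cdot u\le1\}$ for every $u\in\cS$.

\begin{prop}\label{prop:grow}
There is $s_*\ge1$ with the following property. Let $(Y_t)$ be a growing family, let $s_t\ge s_*$ be continuous and non-decreasing, and put $R_t:=Y_t+s_tW+Q+\oB_1$. Let $\Om$ be closed and contain the sites of $R_0$. Suppose that, whenever $u\in\cS$ and $j:=h_{R_t}(u)\in\ell_u\Z$, there is a helping set $Z\subset\Om$ for $(u,j)$ with
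\begin{equation}\label{eq:place}
\pi_uZ\subset\pi_uF_u(Y_t)+\oB_{\sigma s_t}.
\end{equation}
Then $\Om$ contains the sites of $R_1$.
\end{prop}

While $h_{R_t}(u)$ is constant, $s_t$ is constant and $F_u(Y_t)$ increases. So \eqref{eq:place} only needs to be checked at the first time at which a layer is reached.

\begin{proof}
Suppose not, and take $t$ and $w$ from Lemma~\ref{lem:slide}(b). By part (a) of that lemma no rule lies in $H_w$, so $w=u\in\cS$. The face $F:=F_u(R_t)$ contains a site, and hence $j:=h_{R_t}(u)\in\ell_u\Z$. We have $F_u(Q)=z_u+Q_u$ for a fixed vector $z_u$, and so
\[
F=X+Q_u,\qquad X:=F_u(Y_t)+s_tF_u(W)+z_u+u .
\]
Let $Z$ be as in \eqref{eq:place}, and let $x_0$ be the projection of one of its points onto the hyperplane of $F$. There are finitely many helping sets up to translation. So for some $r_0=r_0(\cU)$, the closure of $Z\cup(H_u(j)\cap\oB_{r_0}(x_0))$ contains the sites of $\Lambda_u(j)$ within distance $1$ of $x_0+Q_u$.

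By \eqref{eq:place}, $x_0$ is within distance $\sigma s_t+|z_u|$ of a point $y^*=y+s_tu+z_u+u$ with $y\in F_u(Y_t)$. The set $X$ contains the disc of radius $3\sigma s_t$ around $y^*$, and $R_t$ contains the half-ball below this disc. If $2\sigma s_*>r_0+|z_u|$, then $x_0\in X$, and $H_u(j)\cap\oB_{r_0}(x_0)$ consists of interior sites of $R_t$, which lie in $\Om$. Together with Lemma~\ref{lem:slide}(a), this verifies the hypotheses of Lemma~\ref{lem:face}. Hence $\Om$ contains all sites of $F$, a contradiction.
\end{proof}

We enlarge $s_*$ so that, for $s\ge s_*$, at least $cs^{d-1}$ disjoint helping sets for $(u,j)$ project into any given disc of radius $\sigma s$ in $u^\perp$. One of them lies in $A$ with probability at least
\begin{equation}\label{eq:disc}
1-\exp(-cs^{d-1}p^{\gamma(u)})\ge e^{-f(s/L)},\qquad f(x):=-\log(1-e^{-cx^{d-1}}).
\end{equation}
The function $f$ is decreasing and integrable on $(0,\infty)$.

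\medskip

\textbf{Proof of Theorem~\ref{thm:nuc}.}

\medskip

Fix $\delta>0$ and $B>1$. By \eqref{eq:I} there is a path with $a(0)=0$, $a(1)\ge h_z+B\one$ for some $z$, and $J_\delta(a(\cdot))\le\cI+\delta$. Choose $C_2$ with $2P(\one)+W\subset C_2W$. We apply Proposition~\ref{prop:grow} in three stages:
\begin{itemize}
\item[(i)] $Y_t=\{0\}$, and $s_t$ increases from $s_*$ to $C_2\delta L$;
\item[(ii)] $Y_t=LP(a(t)+2\delta\one)$ and $s_t=\delta L$;
\item[(iii)] $Y_t=\{Lz\}$, and $s_t$ increases from $BL$ to $L^4$.
\end{itemize}
The last set of each stage contains the first set of the next one, and the final set contains $\oB_{L^4/2}$. We require that $A$ contain the sites of the very first set, and a helping set satisfying \eqref{eq:place} for each layer reached. These events are increasing and depend only on $\oB_{CL^4}$. By Harris' inequality we may multiply their probabilities.

The first set lies in $A$ with probability at least $p^C=e^{-o(L)}$. By \eqref{eq:disc}, stages (i) and (iii) contribute at least
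\[
\exp\Big(-CL\int_0^{C_2\delta}f-CL\int_{B-1}^\infty f\Big).
\]
In stage (ii), a direction $u\notin\cH$ reaches $O(L)$ layers. Each has a suitable helping set with probability at least $1-\exp(-c\delta^{d-1}/p)$, so these directions contribute $1-o(1)$.

For $u\in\cH$, divide $[0,1]$ into finitely many intervals $[t_i,t_{i+1}]$ on which each coordinate of $a(\cdot)$ varies by at most $\sigma\delta/2$. By \eqref{eq:Gfat}, the set $G:=G_u(a(t_i)+\frac32\delta\one)$ satisfies
\[
G_u(a(t)+\delta\one)\subset G\subset G_u(a(t)+2\delta\one)=L^{-1}\pi_uF_u(Y_t)\quad\hbox{ for }t\in[t_i,t_{i+1}].
\]
During this interval at most $L(a_u(t_{i+1})-a_u(t_i))/\ell_u+1$ consecutive layers are reached. Group them into blocks of $m$ layers, apply Lemma~\ref{lem:poi} and Harris' inequality, and let $m\to\infty$ in \eqref{eq:g}. We find that all of them have helping sets projecting into $LG$ with probability at least
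\[
\exp\big(-L(a_u(t_{i+1})-a_u(t_i))\,g_u(\vol G)-o(L)\big).
\]
Since $g_u$ is non-increasing, the product over $i$ and $u$ is at least $\exp(-LJ_\delta(a(\cdot))-o(L))$. We conclude by choosing $\delta$ small and $B$ large. \hfill$\Box$

\begin{prop}\label{prop:up}
For every $\e>0$ we have $\PP\big(\log\tau>(\cI+3\e)L/d\big)\to0$ as $p\to0$.
\end{prop}

\begin{proof}
Let $T:=\exp((\cI+2\e)L/d)$. The closure of a subset of a ball of radius $CL^4$ lies in a droplet with $O(L^{4d})$ sites, so it is reached in $O(L^{4d})$ steps. The ball $\oB_T$ contains $cT^dL^{-4d}$ disjoint lattice translates of $\oB_{CL^4}$. By Theorem~\ref{thm:nuc}, with probability $1-o(1)$ the ball $\oB_{L^4/2}(x)$ is infected by time $O(L^{4d})$ for some site $x\in\oB_T$.

For a site $y$, apply Proposition~\ref{prop:grow} with $Y_t=\{y\}$ and $s_t$ increasing from $L^3$ to $L^4$. By \eqref{eq:disc}, the closure of $\oB_{L^4/2}(y)\cup(A\cap\oB_{CL^4}(y))$ contains $\oB_{L^4}(y)$, except with probability $CL^4\exp(-cL^{2(d-1)})$. With probability $1-o(1)$ this holds for all sites $y\in\oB_T$ at once. Then the infected ball can be moved by one lattice step in time $O(L^{4d})$. Moving it from $x$ to the origin gives $\tau\le CL^{4d}T$.
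\end{proof}

\section{The proofs of Theorems~\ref{THM:1} and~\ref{THM:3}}\label{sec:end}

\textbf{Proof of Theorem~\ref{THM:3}.}

\medskip

Since $\cI=\sup_\delta\cI_\delta$ and $\cI_\delta$ increases as $\delta\to0$, Propositions~\ref{prop:low} and~\ref{prop:up} show that $L^{-1}\log\tau\to\cI/d$ in probability. The limit is positive and finite by Proposition~\ref{prop:var}(c). This is \eqref{eq:sharp}. \hfill$\Box$

\medskip

\textbf{Proof of Theorem~\ref{THM:1}.}

\medskip

The model \eqref{model} is the update family of all $\theta$-element subsets of $\cN\setminus\{0\}$, and $u$ is stable exactly when $|\cN\cap H_u|<\theta$. Lemma~\ref{lem:sec} gives $\theta_1<\theta_2$. For $\theta_1<\theta\le\theta_2$ we have $e_1\in\cS\subset\cD$, so it suffices to prove the general statement.

The set $\cH$ is non-empty and invariant under signed permutations of the coordinates. So it is symmetric and spans $\R^d$, and hence it meets every open hemisphere. As $\cH\subset\cD$, the hard directions are voracious by Theorem~\ref{THM:2}(b). Theorem~\ref{THM:3} now applies. \hfill$\Box$

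\appendix

\section{Sections of cubic neighborhoods}

Let $\nu(u):=|\cN\cap u^\perp|$, so that $|\cN\cap H_u|=(|\cN|-\nu(u))/2$.

\begin{lem}\label{lem:sec}
Let $d\ge3$ and let $\cN$ be cubic. Then $\nu(u)\le\nu(e_1)$ for all $u$, with strict inequality for $u\notin\cD$. The ratio $\max_{u\notin\cD}\nu(u)/\nu(e_1)$ is at most $7/9$ for boxes, and it tends to $1/\sqrt2$ for Euclidean balls of growing radius.
\end{lem}

\begin{proof}
By symmetry and scaling let $1=u_1\ge u_2\ge\dots\ge u_d\ge0$, with $u_2>0$. If $u_i>0$, setting the $i$-th coordinate to zero maps $\cN\cap u^\perp$ injectively into $\cN\cap e_i^\perp$. This gives $\nu(u)\le\nu(e_1)$.

In case of equality all these maps are onto. Let $n$ be the largest coordinate that occurs in $\cN$. Lifting $ne_1$ along $e_2$ shows that $u_2=1$ and $n(e_1+e_2)\in\cN$. If $u_3>0$, lifting this point along $e_3$ would produce a coordinate of size at least $2n$. So $u=e_1+e_2$, and $(n,0,y)\in\cN$ implies $(n,n,y)\in\cN$. Permuting coordinates and repeating, we get $(n,\dots,n)\in\cN$. Thus $\cN$ is a box and the direction of $u$ is in $\cD$.

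For the ratios, suppose first that some $u_i\notin\{0,1\}$. Then the projection of $\cN\cap u^\perp$ along $e_1$ contains no two points that differ by $e_i$. The ratio is at most $(n+1)/(2n+1)\le2/3$ for a box, and at most $1/2+o(1)$ for a ball. Now let $u\in\{0,1\}^d$. For a ball the ratio tends to $1/|u|$, which is largest for $u=e_1+e_2$. For a box, $u$ has at least three non-zero entries if its direction is not in $\cD$. The ratio is then the probability that a sum of at least two independent uniform variables on $\{-n,\dots,n\}$ lies in $[-n,n]$. Conditioning on all but two of them bounds it by $(3n^2+3n+1)/(2n+1)^2\le7/9$.
\end{proof}

\section{Poisson approximation}\label{app:poi}

\textbf{Proof of Lemma~\ref{lem:poi}.}

\medskip

By Lemma~\ref{lem:help}, the helping sets of the $m$ layers form finitely many orbits. Each orbit has $\ell_uL^{d-1}\vol G+O(L^{d-2})$ members that project into $LG$, uniformly over convex $G$ of diameter at most $R$. Choose $k$ of the orbits, and let $Z_1,\dots,Z_N$ be all their members of this kind. The inequalities of Harris and Janson \cite[Chapter~8]{AlSp} give
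\[
(1-p^\gamma)^N\le\PP(\hbox{no }Z_i\subset A)\le\exp\Big(-Np^\gamma+\sum_{i\ne j,\ Z_i\cap Z_j\ne\emptyset}p^{|Z_i\cup Z_j|}\Big).
\]
The last sum is $O(L^{d-1}p^{\gamma+1})=O(p)$. So the probability is $\exp(-k\ell_u\vol G)+o(1)$. By inclusion--exclusion, the events that the various orbits are represented in $A$ are asymptotically independent, each with probability $1-\exp(-\ell_u\vol G)$. This is the law used to define $q_{u,m}(\vol G)$. \hfill$\Box$

\end{document}
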